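\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Rotating black holes with massive graviton hair in bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known rotating vacuum black holes of ghost-free bigravity are pairs of
Einstein metrics, and the nonproportional ones require tuned couplings. We
prove the existence of rotating black holes free of both restrictions. It is
enough that the theory have a proportional vacuum whose cosmological constant
$\Lambda$, of any sign, and Fierz-Pauli mass $M$ obey $M^2>\max(0,2\Lambda)$.
This is an open condition on the couplings. There are then stationary and
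axisymmetric black holes, with a regular horizon common to both metrics, in
which neither metric is Einstein. They are labeled by two independent small
parameters, the angular momentum and the relative difference between the two
horizon areas. They are asymptotically anti-de Sitter, asymptotically flat, or
enclosed by a regular cosmological horizon, according to the sign of
$\Lambda$. The main tool is a first-order form of the stationary equations in
which the constraints of the massive graviton cause no loss of derivatives.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The potential of de Rham, Gabadadze and Tolley \cite{dRGT} gives a mass to the
graviton without introducing a ghost. Its extension to two dynamical metrics
by Hassan and Rosen \cite{HR}, known as bigravity, describes one massless and
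one massive graviton. A basic question about this theory is which black holes
it allows beyond those of general relativity; see Ref.~\cite{BB} for a review.

Every Kerr-(A)dS metric with the right cosmological constant gives a solution
in which the two metrics are proportional. Babichev and Fabbri \cite{BF} found
nonproportional pairs of Kerr black holes with different masses.
Ay\'on-Beato, Higuita-Borja and M\'endez-Zavaleta \cite{AHM} traced them to the
Kerr-Schild structure and obtained their (A)dS generalization. The
construction has since been carried to higher dimensions, to many metrics
\cite{WSA,GR} and to the Pleba\'nski-Demia\'nski family \cite{GCR}. All these
nonproportional configurations need a tuning of the couplings. Moreover, in
vacuum each of their metrics is an Einstein metric, so that it cannot be told
apart from a solution of general relativity. The algebraic restrictions on such
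Einstein pairs are analyzed in Refs.~\cite{HSS,Kocic}.

Black holes whose metrics are not Einstein are said to carry massive graviton
hair. They have been constructed numerically in spherical symmetry by Volkov
\cite{Volkov}, by Brito, Cardoso and Pani \cite{BCP}, and by Gervalle and
Volkov \cite{GV}. The asymptotically flat ones branch off the Schwarzschild
solution at the onset of its Gregory-Laflamme instability \cite{GL,Inst}. With
rotation, the massive graviton has been studied as a linear perturbation of
Kerr \cite{KerrPert}, and deformed metrics have been proposed in the theory
with a fixed reference metric \cite{Fixed}. We know of no construction of a
rotating hairy black hole in bigravity, analytic or numerical.

In this work we prove that such black holes exist, for an open set of couplings
and for all three signs of the cosmological constant. We treat rotation by the
complex Wick rotation of Chru\'sciel, Delay and Klinger \cite{CDK}. We write
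the constraints as Deser, Sandora, Waldron and Zahariade did \cite{DSWZ},
following Ref.~\cite{DMZ}. We also use DeTurck's trick \cite{DeTurck} and the
bifurcation argument of Crandall and Rabinowitz \cite{CR}. These tools do not
suffice by themselves, because the massive graviton equations are not elliptic
and their usual second-order reduction loses derivatives. The new technical
step is a choice of unknowns and function spaces that removes this loss.

Section~\ref{Sec:Bigravity} fixes the theory and the hypothesis on its
couplings. In Sec.~\ref{Sec:Ansatz} the stationary problem is transferred to a
Euclidean black hole. Section~\ref{Sec:Zero} determines the zero modes of both
gravitons on that background, and Sec.~\ref{Sec:First} develops the first-order
formulation. The black holes are constructed in Sec.~\ref{Sec:Hairy}, which
ends with the precise statement of the result. Its scope is discussed in
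Sec.~\ref{Sec:Discussion}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ghost-free bigravity\label{Sec:Bigravity}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the notation of Ref.~\cite{AHM}, the action is
\begin{equation}
S=\frac1{2\kappa_g}\int d^4x\sqrt{-g}\,R[g]
+\frac1{2\kappa_f}\int d^4x\sqrt{-f}\,R[f]
-\frac{m^2}{\kappa}\int d^4x\sqrt{-g}\;\mathcal U,\qquad
\mathcal U=\sum_{k=0}^4b_k\,\mathcal U_k(\gamma),
\end{equation}
where $\kappa_g,\kappa_f>0$, $\gamma^2=g^{-1}f$, and $\mathcal U_k$ are the
elementary symmetric polynomials of the eigenvalues of $\gamma$. The field
equations are
\begin{equation}\label{eq:field}
{G[g]^\mu}_\nu=\frac{m^2\kappa_g}{\kappa}{V^\mu}_\nu,\qquad
{G[f]^\mu}_\nu=\frac{m^2\kappa_f}{\kappa}{\mathcal V^\mu}_\nu,
\end{equation}
with ${V^\mu}_\nu={\gamma^\mu}_\alpha\,\partial\mathcal U/\partial
{\gamma^\nu}_\alpha-\mathcal U{\delta^\mu}_\nu$ and
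$\mathcal V=-(V+\mathcal U)/\det\gamma$. Diffeomorphism invariance of the
potential gives the identity
\begin{equation}\label{eq:diffeo}
\nabla^{g}_\mu{V^\mu}_\nu+\det\gamma\;\nabla^{f}_\mu{\mathcal V^\mu}_\nu=0.
\end{equation}

A proportional configuration $f=C^2g$, $C>0$, is a solution when
$\Ric[g]=\Lambda g$ and
\begin{equation}\label{eq:vacuum}
\Lambda=\frac{m^2\kappa_g}{\kappa}\left(b_0+3b_1C+3b_2C^2+b_3C^3\right)
=\frac{m^2\kappa_f}{\kappa C}\left(b_1+3b_2C+3b_3C^2+b_4C^3\right).
\end{equation}
The Fierz-Pauli mass on it is given by $M^2=M_g^2+M_f^2$, where
\begin{equation}
M_g^2=\frac{m^2\kappa_g}{\kappa}CP_0,\qquad
M_f^2=\frac{m^2\kappa_f}{\kappa C}P_0,\qquad P_0=b_1+2b_2C+b_3C^2 .
\end{equation}
The nonproportional black holes of Refs.~\cite{BF,AHM} need $P_0=0$ in
addition to (\ref{eq:vacuum}). These are two equations for the single number
$C$, which is why they tune the couplings. We assume instead only that
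(\ref{eq:vacuum}) has a root with
\begin{equation}\label{eq:hyp}
M^2>\max(0,2\Lambda).
\end{equation}
The difference of the two expressions in (\ref{eq:vacuum}) has derivative
$3M^2-2\Lambda>0$ with respect to $\ln C$. The root is therefore simple, and
(\ref{eq:hyp}) defines an open set of couplings. All signs of $\Lambda$ occur
in it, for example at $C=1$ with $\kappa_g=\kappa_f$, $m^2/\kappa>0$,
$b_2=b_3=0$, $b_1>0$, $b_4=b_0+2b_1$ and $b_0<-2b_1$.

Rescaling $f$, $\kappa_f$ and $b_k$, we set $C=1$ and write $\gamma=1+h$. Let
$S_g$ be the trace reverse, with respect to $g$, of
$(m^2\kappa_g/\kappa)[V(\gamma)-V(1)]$, and define $S_f$ likewise. Then
\begin{equation}\label{eq:sources}
S_g=M_g^2\left(h+\tfrac12g\tr h\right)+O(h^2),\qquad
S_f=-M_f^2\left(h+\tfrac12g\tr h\right)+O(h^2).
\end{equation}
We introduce an auxiliary number $\nu$ and put
\begin{equation}
\cE_g=\Ric[g]-\Lambda g-\nu S_g,\qquad \cE_f=\Ric[f]-\Lambda f-\nu S_f .
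\end{equation}
Equations (\ref{eq:field}) are $\cE_g=\cE_f=0$ with $\nu=1$.

Let $\delta$ be minus the divergence, $\delta^*$ the symmetrized gradient and
$\beta=\delta+\frac12d\tr$ the Bianchi operator. On an Einstein background we
need the operators $\Delta=\delta d$ on functions,
$\Box=2\beta\delta^*=\nabla^*\nabla-\Lambda$ on one-forms, and
$\cP=\nabla^*\nabla-2\mathring R$ on symmetric tensors, where
$(\mathring RH)_{ab}=R_{acbd}H^{cd}$. The operator $\Box+2\Lambda$ is the Hodge
Laplacian. The linearization of $\Ric-\Lambda g$ is
$\frac12\cP-\delta^*\beta$, it is annihilated by $\beta$, and \cite{Besse}
\begin{equation}\label{eq:commute}
\cP\delta^*=\delta^*\Box,\qquad \delta\cP=\Box\delta,\qquad
\tr\cP=(\Delta-2\Lambda)\tr,\qquad \Box d=d(\Delta-2\Lambda).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Euclidean \emph{Ansatz} in bigravity\label{Sec:Ansatz}}
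%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The seed is the Euclidean Schwarzschild-(A)dS metric
\begin{equation}\label{eq:seed}
\bar g=F\,d\tau^2+\frac{dr^2}{F}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
F=1-\frac{2m_0}{r}-\frac{\Lambda r^2}{3},\qquad m_0>0 .
\end{equation}
We label it by the black hole radius $r_+$ and assume $|\Lambda|r_+^2<1$. The
range of $r$ is $r_+\le r\le r_c$, where $r_c$ is the cosmological horizon if
$\Lambda>0$ and $r_c=\infty$ otherwise. For $\Lambda<0$ we write
$L^2=-3/\Lambda$. The metric is smooth at a horizon $r_i$ if $\tau$ has period
$2\pi/\varkappa_i$, with $\varkappa_i=|F'(r_i)|/2$.

A tensor field will be called \emph{invariant} if it is preserved by
$\partial_\tau$, by $\partial_\phi$, and by the reflections
$(\tau,\phi)\to(-\tau,-\phi)$ and $\theta\to\pi-\theta$. A complex invariant
field is \emph{admissible} if its complex conjugate is its image under
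$\tau\to-\tau$. For a metric this says that $g_{\tau\phi}$ is imaginary, that
$g_{\tau\tau},g_{\phi\phi},g_{rr},g_{r\theta},g_{\theta\theta}$ are real, and
that the other components vanish. Admissible fields form a real vector space,
preserved by all the operators used below.

For $\Lambda>0$ the two periods differ, but this is harmless for
$\tau$-independent fields. We define their regularity separately on the two
smooth pieces $r<r_c$ and $r>r_+$, each with its own period, and we integrate
per unit $\tau$. Local parametrices can be averaged over $\tau$ and patched
together. Elliptic theory for these fields is therefore the same as on a
closed manifold.

Rotation is introduced by the substitution
\begin{equation}\label{eq:twist}
d\phi\;\longmapsto\;d\phi-i\Omega\chi(r)\,d\tau ,
\end{equation}
where the smooth function $\chi$ vanishes near $r_+$ and equals one near
$r_c$. Our unknowns are admissible fields, and the physical fields are their
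images under (\ref{eq:twist}). Where $\chi$ is constant, the substitution is a
linear change of the Killing coordinates and leaves all equations for invariant
fields unchanged. Where $\chi$ varies, it is a bundle automorphism differing
from the identity by a multiple of $\partial_\phi\otimes d\tau$. The covariant
derivative of an invariant field along a Killing vector is algebraic in the
field. Hence (\ref{eq:twist}) modifies covariant derivatives only by terms of
order zero, compactly supported and analytic in $\Omega$.

Seeds with $r_+$ close to a reference value $r_*$ are represented on one fixed
space in the same way. We identify the radial intervals by an affine map (a
dilation if $r_c=\infty$). We also multiply $d\tau$ by a positive function of
$r$, analytic in $r_+$, which is constant near each horizon and matches the
periods there. For $\Lambda\le0$ this function is taken constant. These
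substitutions are left implicit from now on.

Fix a large integer $k$ and $0<\alpha<1$. The massive fields will lie in the
short-range H\"older spaces $\cS^j=r^{-N}C^{j,\alpha}$, with norms measured by
the reference seed. The massless field will lie in a long-range space
$\cL^j$, and its equation in $\hat\cL^j$. These are chosen as follows.
\begin{itemize}
\item For $\Lambda>0$, all three spaces are $C^{j,\alpha}$.
\item For $\Lambda<0$, $\cL^j=\hat\cL^j=r^{-2}C^{j,\alpha}$ and
$3<N<\frac32+\sqrt{\frac94+M^2L^2}$.
\item For $\Lambda=0$, $\cL^j$ and $\hat\cL^j$ consist of fields whose $i$th
derivatives are $O(r^{-3/4-i})$ and $O(r^{-11/4-i})$, respectively, with the
corresponding scaled H\"older norms, and $N=k+4$.
\end{itemize}
In all cases $\cS^j\subset\hat\cL^j$ for $j\le k$. If $\mathcal O$ is any of
$\cP$, $\Box$, $\Delta-2\Lambda$, then on admissible fields
\begin{equation}\label{eq:fredholm}
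\mathcal O:\cL^{j+2}\to\hat\cL^j\quad\text{and}\quad
\mathcal O+M^2:\cS^{j+2}\to\cS^j\quad\text{are Fredholm of index zero.}
\end{equation}
The second operator has the same kernel as in $L^2$, and its range is the
orthogonal complement of that kernel.

These are standard facts. For $\Lambda>0$ they are those of a closed manifold.
For $\Lambda<0$ they are Theorem~C and Propositions~D and E of Lee \cite{Lee}.
They state that these operators have index zero on $r^{-\epsilon}C^{j,\alpha}$,
with kernel equal to the $L^2$ kernel, when $|\epsilon-\frac32|$ is smaller than
the indicial radius. That radius is $\frac32$ for $\cP$ and
$\sqrt{\frac94+M^2L^2}$ for $\cP+M^2$, and it is larger for the corresponding
scalar and vector operators. For $\Lambda=0$, $\mathcal O$ is asymptotic on
invariant fields to the Laplacian of $\mathbb R^3$, and such an operator has
index zero for decay rates between $0$ and $1$ \cite{Bartnik}. Finally,
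$\mathcal O+M^2$ is then a compact perturbation of $\nabla^*\nabla+M^2$, which
is invertible with any polynomial weight by the maximum principle.

An admissible solution close to the seed gives a Lorentzian one upon setting
$\tau=it$. Indeed, nothing depends on $\tau$, so this is a linear change of
coordinates in the field equations. The metrics become real, Lorentzian and
circular, and $\gamma$ becomes a real matrix with eigenvalues close to one. The
angle $\phi+\Omega t$ is nonrotating at $r_c$, and the horizon generator
$\partial_t$ rotates with angular velocity $\Omega$ relative to it.

Regularity at a horizon follows as in Refs.~\cite{CDK,AKW}. Let $(a,b)$ be
Cartesian coordinates on the $(\tau,r)$ plane centered there. An invariant
metric is a combination of $da^2+db^2$, $a\,da+b\,db$, $a\,db-b\,da$ and tensors
on the sphere, with coefficients depending on $a^2+b^2$ and on the point of the
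sphere. By Whitney's theorem on even functions \cite{Whitney}, the coefficients
are $C^n$ in $a^2+b^2$ for any prescribed $n$, once $k$ is large enough.
Replacing $b$ by $ib$ gives Kruskal coordinates. In them both metrics are real,
nondegenerate and $C^n$ on the closed wedge $a\ge|b|$. They thus share a
bifurcate Killing horizon, with the same surface gravity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A zero-mode theorem\label{Sec:Zero}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We must show that the massless graviton has no invariant zero mode, and that
the massive one has exactly one at a suitable radius. The mode in question is
the negative mode of Gross, Perry and Yaffe \cite{GPY}, studied in AdS by
Prestidge \cite{Prestidge}. Nondegeneracy in AdS was treated in
Ref.~\cite{CDK2}. We give a direct proof of what we need, valid for all
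$\Lambda$. In this section all fields are real and invariant.

We begin with scalars and vectors. By (\ref{eq:hyp}), $\Delta-2\Lambda+M^2$ and
$\Box+M^2$ are positive, hence invertible. For $\Lambda\le0$ the operators
$\Delta-2\Lambda$ and $\Box$ are injective on decaying fields by the maximum
principle. For $\Lambda>0$, suppose that $\Delta\varphi=2\Lambda\varphi$. Only
even multipoles $l$ are invariant, and for $l\ge2$ we have
$\Delta\ge6/r_c^2>2\Lambda$. For $l=0$, both $\Pi=r^2F\varphi'$ and
$\Pi_0=r^2F$ vanish at the two horizons, and
\begin{equation}
-\left(\frac{\Pi'}{r^2}\right)'=2\Lambda\,\frac{\Pi}{r^2F},\qquad
-\left(\frac{\Pi_0'}{r^2}\right)'=\left(2\Lambda+\frac{2F}{r^2}\right)
\frac{\Pi_0}{r^2F}.
\end{equation}
Since $\Pi_0>0$ in between, Sturm comparison gives $\Pi=0$, and so
$\varphi=0$. If $\Box\xi=0$, it follows from (\ref{eq:commute}) that
$\delta\xi=0$, and integration by parts shows that $\xi$ is a Killing field.
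No Killing field of (\ref{eq:seed}) is invariant, so $\xi=0$. Thus
$\Delta-2\Lambda$ and $\Box$ are always invertible. By (\ref{eq:commute}), the
kernels of $\cP$ and $\cP+M^2$ consist of transverse and traceless tensors.

In the orthonormal frame of (\ref{eq:seed}), with $A,B$ tangent to the sphere,
a traceless invariant tensor has components
\begin{equation}
H_{\tau\tau}=u+v,\quad H_{rr}=u-v,\quad H_{AB}=-u\,\delta_{AB}+w_{AB},\quad
H_{rA}=y_A,\quad H_{\tau A}=\zeta_A ,
\end{equation}
with $w_{AB}$ traceless. Its norm is
$|H|^2=4u^2+2v^2+|w|^2+2|y|^2+2|\zeta|^2$. Put
\begin{equation}
x=\frac{m_0}{r},\qquad z=-\frac{\Lambda r^2}{3},\qquad q=\sqrt F,\qquad
\eta=1-3x,\qquad \rho=rq'=q-\frac{\eta}{q}.
\end{equation}
The sectional curvature is $(2x-z)/r^2$ on the $\tau r$ and $\theta\phi$ planes
and $-(x+z)/r^2$ on the other four. Hence the quadratic form of $\cP$ is
\begin{align}
\cI=\int\Big[&r^2F|\partial_rH|^2+2\rho^2\left(4v^2+|y|^2+|\zeta|^2\right)
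+\mathcal A-4(8x+2z)u^2\nonumber\\
&+(4x-2z)\left(2v^2+|w|^2\right)-2(2x+2z)\left(|y|^2+|\zeta|^2\right)\Big],
\label{eq:form}
\end{align}
integrated over $r$ and the unit sphere. Here
$\mathcal A=r^2\sum_A|\nabla_AH|^2$. With $\cD$ the derivative on the unit
sphere,
\begin{equation}
r\nabla_AH_{\tau\tau}=\cD_A(u+v),\qquad
r\nabla_AH_{rB}=\cD_Ay_B+q\left[(2u-v)\delta_{AB}-w_{AB}\right],\qquad
r\nabla_AH_{BC}=\cD_AH_{BC}+2q\,\delta_{A(B}y_{C)} .
\end{equation}
We keep the first expression and the trace-free part (TF) of the second. Of the
third we keep the trace in $BC$, and the $AB$ contraction of its part
trace-free in $BC$. This gives
\begin{equation}\label{eq:angular}
\mathcal A\ge|\cD(u+v)|^2+2|qy-\cD u|^2+2\left|(\cD y)^{\rm TF}-qw\right|^2
+\left|\cD^Aw_{AB}+2qy_B\right|^2 .
\end{equation}

For any positive $W(r)$ one has the Hardy inequality
$\int r^2F\varphi'^2dr\ge\int U_W\varphi^2dr$, where $U_W=-(r^2FW')'/W$, with
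equality for $\varphi=W$. We use three weights:
\begin{equation}\label{eq:hardy}
U_{1/r}=2x+2z,\qquad U_{1/r^2}=8x+2z-2,\qquad
U_{(r+3m_0)/r^2}=8x+2z-\frac{12x}{1+3x}.
\end{equation}
Boundary terms vanish at a horizon because $F=0$, and at infinity by the decay
of the fields. Applying the third weight to $u$ and the first to the other
components, we find
\begin{equation}\label{eq:lower}
\cI\ge\int\left[\mathcal A+2\rho^2\left(|y|^2+|\zeta|^2\right)+12xv^2+6x|w|^2
-\frac{48x}{1+3x}u^2\right].
\end{equation}

The component $\zeta$ is odd under $\tau\to-\tau$ and decouples, and
(\ref{eq:lower}) is positive on it. The other components decompose into
decoupled polar multipoles with even $l$. For $l\ge2$ let
$k_l^2=l(l+1)\ge6$ and $n_l^2=k_l^2-2\ge4$. Given a normalized harmonic $Y$,
expand $u$ and $v$ in $Y$ and set $y_A=y\,\cD_AY/k_l$ and
$w_{AB}=2w(\cD_A\cD_BY)^{\rm TF}/(k_ln_l)$. By (\ref{eq:angular}), the radial
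integrand of (\ref{eq:lower}) is at least
\begin{equation}\label{eq:polar}
\left[k_l^2(u+v)^2+12xv^2\right]+2(qy-k_lu)^2+\mathcal B-\frac{48x}{1+3x}u^2,
\qquad
\mathcal B=2\rho^2y^2+(n_ly-2qw)^2+(2qy-n_lw)^2+12xw^2 .
\end{equation}

We claim that $\mathcal B\ge6xq^2y^2$. Note first that
$2\rho^2-6xq^2=2\eta(q^2-2)+2\eta^2/q^2$. If $\eta<0$, this is positive because
$q^2<2$. The last bound is obvious for $\Lambda\ge0$. For $\Lambda<0$ it holds
since $r<3m_0<2r_+$, so that $z<4/3$. If $\eta\ge0$, then
$12x\le4\le A\equiv n_l^2+4q^2$, and the last three terms of $\mathcal B$ are at
least
\begin{equation}
A(|y|-|w|)^2+12xw^2\ge\frac{12xA}{A+12x}\,y^2\ge6xy^2=2(1-\eta)y^2 .
\end{equation}
Therefore
\begin{equation}
\mathcal B-6xq^2y^2\ge2\left(1-3\eta+\eta q^2+\frac{\eta^2}{q^2}\right)y^2
\ge2\left(1-3\eta+2\eta^{3/2}\right)y^2
=2(1-\sqrt\eta)^2(1+2\sqrt\eta)\,y^2\ge0,
\end{equation}
which proves the claim. Minimizing over $v$ and $y$ now gives
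\begin{equation}
k_l^2(u+v)^2+12xv^2\ge\frac{12x}{1+2x}u^2,\qquad
2(qy-k_lu)^2+6xq^2y^2\ge\frac{36x}{1+3x}u^2 .
\end{equation}
The sum exceeds the negative term of (\ref{eq:polar}) unless $u=0$, and for
$u=0$ that expression is positive in $v,y,w$. Hence $\cI>0$ on every nonzero
nonspherical multipole.

In the spherical sector only $u$ and $v$ survive, and, omitting the area of the
sphere,
\begin{equation}\label{eq:spherical}
\cI=\int dr\left[r^2F(4u'^2+2v'^2)+4F(2u-v)^2+8\rho^2v^2-(32x+8z)u^2
+(8x-4z)v^2\right].
\end{equation}
Let $\mu(r_+)$ be the bottom of the spectrum of $\cP$ in this sector. The second
weight in (\ref{eq:hardy}) for $u$ and the first for $v$ give
$\cI\ge-8\int u^2dr$. Thus
\begin{equation}\label{eq:mulower}
\mu(r_+)\ge-2/r_+^2 .
\end{equation}
The same bound, applied far away, shows that there is no essential spectrum
below zero. The trial field $u=r^{-2}$, $v=0$ has $\cI=8\int(2F-1)r^{-4}dr$ and
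squared norm $4\int r^{-2}dr$. Hence $\mu\le-[1+o(1)]/(3r_+^2)$, which tends to
$-\infty$ as $r_+\to0$.

The only cross term in (\ref{eq:spherical}) is $-16Fuv$. So if $\mu<0$ and
$(u,v)$ is a ground state, $(|u|,|v|)$ is also one. The strong maximum principle
applied to its first equation shows that $|u|>0$ everywhere, including at the
horizons. Since this holds for every ground state, the eigenvalue $\mu$ is
simple. The function $\mu(r_+)$ is continuous, and it is analytic where it is
negative by perturbation theory for a simple isolated eigenvalue \cite{Kato}.

It remains to examine spherical solutions of $\cP H=0$. Being transverse and
traceless, they solve the linearized Einstein equations. By Birkhoff's theorem
and the trace condition,
\begin{equation}\label{eq:birkhoff}
H=\dot m\,\partial_{m_0}\bar g+\pounds_\xi\bar g+2\epsilon F\,d\tau^2,\qquad
\xi=\left(\frac{c}{r^2}-\frac{\epsilon r}{3}\right)\partial_r ,
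\end{equation}
with constants $\dot m,c,\epsilon$. Regularity at a horizon $r_i$ means that $H$
is bounded and $v(r_i)=0$. These two conditions read
\begin{equation}
\xi^r(r_i)=\dot m\,\frac{dr_i}{dm_0},\qquad
\epsilon=-\dot m\,\frac{d\ln\varkappa_i}{dm_0}.
\end{equation}
For $\Lambda\le0$, decay requires $\epsilon=0$, and
$\varkappa_+=(1-\Lambda r_+^2)/(2r_+)$ is stationary only at $\Lambda r_+^2=-1$.
For $\Lambda>0$, the ratio
$\varkappa_+/\varkappa_c=r_c(2r_++r_c)/[r_+(r_++2r_c)]$ has nonzero derivative
with respect to $m_0$. In both cases $\dot m=\epsilon=0$, and then $c=0$. So
$\cP$ has no kernel.

At the limiting AdS radius $\Lambda r_+^2=-1$, formula (\ref{eq:birkhoff}) with
$\epsilon=0$ and $c=-1/2$ gives the smooth, square-integrable tensor
\begin{equation}
u=\frac1{r^3},\qquad
v=\frac1{r^3}\,\frac{r^2+rr_++r_+^2-L^2}{r^2+rr_++r_+^2+L^2}\ge0 .
\end{equation}
The trace of the linearized Einstein equations gives $\delta\delta H=0$. Hence
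$r^2F(\delta H)_r$ is constant, and it vanishes at $r_+$. This tensor is
therefore transverse and obeys $\cP H=0$. It cannot be orthogonal to a positive
ground state, so $\mu\ge0$ at this radius.

Consequently $\mu>-M^2$ for some allowed $r_+$. For $\Lambda<0$ this follows
from the last paragraph. For $\Lambda\ge0$ it follows from (\ref{eq:mulower})
and (\ref{eq:hyp}), by taking $r_+$ large or close to $\Lambda^{-1/2}$. Since
$\mu\to-\infty$ at small radius and $\mu$ is analytic where negative, $\mu+M^2$
has an isolated zero at which it changes sign. We have proved the following.

\medskip
\emph{There is a radius $r_*\le\sqrt2/M$, with $|\Lambda|r_*^2<1$, at which
$\mu(r_+)+M^2$ changes sign. On the corresponding seed, and for admissible
fields, the operators $\cP$, $\Box$, $\Box+M^2$ and $\Delta-2\Lambda+M^2$ are
invertible on the spaces (\ref{eq:fredholm}). The kernel of $\cP+M^2$ is
spanned by a single spherical, transverse and traceless tensor $\psi$, which can
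be normalized by $\psi_{AB}=\delta_{AB}$ at the black hole horizon.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First-order form of the constraints\label{Sec:First}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The scalar constraint of bigravity fixes $\tr h$ in terms of expressions
quadratic in $\nabla h$, and $\nabla\nabla\tr h$ appears in the equation for
$h$. A direct iteration therefore loses derivatives. We avoid this by treating
the connection of $f$ as an independent field, and by controlling only the
exterior derivatives of the unknowns.

Let $e^a$ be the identity, seen as a vector-valued one-form, and write
$\gamma^a=e^a+h^a$ with $h$ not assumed symmetric. Let $K^{ab}=-K^{ba}$ be a
further one-form. Indices are moved with $g$, whose exterior covariant
derivative and curvature are $D$ and $R^{ab}$. Define
$f_{\mu\nu}=g_{ab}\gamma^a_\mu\gamma^b_\nu$ and
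\begin{equation}
T^a=Dh^a+{K^a}_b\wedge\gamma^b,\qquad \sigma=e_a\wedge h^a,\qquad
\tilde R^{ab}=R^{ab}+DK^{ab}+{K^a}_c\wedge K^{cb}.
\end{equation}
If $\sigma=0$, then $\gamma$ is symmetric and $\gamma^2=g^{-1}f$. If $T=0$, then
$D+K$ is the Levi-Civita connection of $f$ transported by $\gamma$, so that
\begin{equation}\label{eq:Ricf}
\Ric[f]_{\mu\nu}=(\gamma^{-1})^\lambda_a\,
{\tilde R^a}{}_{b\lambda(\mu}\gamma^b_{\nu)} .
\end{equation}
For arbitrary $(h,K)$ we define $\cE_f$ using the right-hand side of
(\ref{eq:Ricf}), and we symmetrize $S_g$ and $S_f$.

The Bianchi constraint has a simple form in these variables \cite{DSWZ}. Let
\begin{equation}
N_{ab}=\epsilon_{abcd}\left(b_1e^c\wedge e^d+2b_2e^c\wedge\gamma^d
+b_3\gamma^c\wedge\gamma^d\right),\qquad \mathcal Q=N_{ab}\wedge K^{ab},
\end{equation}
and suppose that $T=\sigma=0$. Up to a constant, $V$ is dual to the three-form
$\mathsf V_a=\frac16\epsilon_{abcd}(b_0e^be^ce^d+3b_1e^be^c\gamma^d
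+3b_2e^b\gamma^c\gamma^d+b_3\gamma^b\gamma^c\gamma^d)$. The equation $\sigma=0$
implies $N_{[ab}\wedge\gamma_{c]}=0$, and so
\begin{equation}\label{eq:DV}
D\mathsf V_a=\tfrac12N_{ab}\wedge D\gamma^b
=-\tfrac12N_{ab}\wedge K^{bc}\wedge\gamma_c
=-\tfrac14\gamma_a\wedge\mathcal Q .
\end{equation}
At linear order, $T=\sigma=0$ gives
$K_{\mu ab}=\nabla_bh_{a\mu}-\nabla_ah_{b\mu}$. Then $\mathcal Q$ is dual to a
nonzero multiple of
\begin{equation}
j(H)=\delta H+d\tr H,\qquad H=2h .
\end{equation}
Let $Q$ be the Hodge dual of $\mathcal Q$ with respect to the fixed reference
seed, normalized so that its linearization there is $j(H)$. From
(\ref{eq:diffeo}), (\ref{eq:sources}), (\ref{eq:DV}) and the contracted Bianchi
identities we obtain, whenever $T=\sigma=0$,
\begin{equation}\label{eq:Bianchi}
2\beta_g\cE_g=-\nu M_g^2B_gQ,\qquad 2\beta_f\cE_f=\nu M_f^2B_fQ .
\end{equation}
Here $B_g$ and $B_f=B_g/\det\gamma$ are matrices, algebraic in the fields, which
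equal the identity at the reference seed.

Let $\cW$ be the space of forms in $\cS^k$ whose exterior covariant derivative
is also in $\cS^k$, with the sum of the two norms. It contains $\cS^{k+1}$. By
the Leibniz rule it is closed under wedge products and under multiplication by
tensors bounded in $C^{k+1,\alpha}$. It is also preserved by $D$, because $D^2$
is curvature. Let $\cW^*$ be the space of one-forms $\omega\in\cS^k$ with
$\delta\omega\in\cS^k$, that is, the Hodge duals of three-forms in $\cW$.

We write $g=\bar g+p$ with $p\in\cL^{k+2}$, put $X=\beta p$ with $\beta$ taken
on the reference seed, and introduce an auxiliary one-form $Z$. The massive
unknown is
\begin{equation}
\Psi=(h,K,Z)\in\mathcal X=\cW\times\cW\times\cS^{k+1},
\end{equation}
and the equations we shall solve are $\Phi_0=0$ and $\Phi=0$, where
\begin{subequations}\label{eq:system}
\begin{align}
\Phi_0&=\cE_g+\delta_g^*X\in\hat\cL^k,\\
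\Phi&=\big(T,\ \sigma,\ Q-Z,\ 2(\cE_f-\cE_g+\delta_g^*Z)\big)\in
\mathcal Y=\cW\times\cW\times\cW^*\times\cS^k .
\end{align}
\end{subequations}
The forms $T$, $\sigma$ and $\mathcal Q$ are built from elements of $\cW$ by the
operations just listed. The difference $\cE_f-\cE_g$ is algebraic in $h$, $K$,
$DK$, $g$ and the curvature of $g$, and it vanishes when $h=K=0$. Therefore
(\ref{eq:system}) are real-analytic maps of $(p,\Psi,\nu,\Omega,r_+)$ into the
spaces indicated, near the \emph{base point} $(0,0,1,0,r_*)$. Moreover $\Phi=0$
whenever $\Psi=0$.

The auxiliary fields vanish on solutions. Indeed, a solution has $T=\sigma=0$,
$Q=Z$, $\cE_g=-\delta_g^*X$ and $\cE_f=-\delta_g^*(X+Z)$. Substitution in
(\ref{eq:Bianchi}) gives
\begin{equation}\label{eq:propagation}
2\beta_g\delta_g^*X=\nu M_g^2B_gZ,\qquad
\left[2\beta_f\delta_g^*+\nu\left(M_g^2B_g+M_f^2B_f\right)\right]Z
=2(\beta_g-\beta_f)\delta_g^*X .
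\end{equation}
Near the base point, the operators on the left are small perturbations of the
isomorphisms $\Box:\cL^{k+1}\to\hat\cL^{k-1}$ and
$\Box+M^2:\cS^{k+1}\to\cS^{k-1}$. The coefficients of $\beta_g-\beta_f$ are
$O(\|\Psi\|)$ in $\cS^{k-1}$. Thus
$\|X\|_{\cL^{k+1}}\le\text{const}\,\|Z\|_{\cS^{k+1}}$ and
$\|Z\|_{\cS^{k+1}}\le\text{const}\,\|\Psi\|\,\|X\|_{\cL^{k+1}}$. For small
$\Psi$ this forces $X=Z=0$.

We now solve the linear problem $\Phi'\Psi=(T_0,\sigma_0,\omega,E)$, where
$\Phi'$ is the derivative with respect to $\Psi$ at the base point. All
operators below refer to the reference seed. We use the fact that every
$\varpi\in\cW$ splits as
\begin{equation}\label{eq:split}
\varpi=\varpi_1+D\varpi_2,\qquad \varpi_1,\varpi_2\in\cS^{k+1},
\end{equation}
with bounded linear dependence on $\varpi$. To see this, let
$\Delta_D=DD^*+D^*D$ and $G=(\Delta_D+c)^{-1}$. For a large constant $c$, the
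maximum principle and the Schauder estimates show that $G$ maps $\cS^k$ to
$\cS^{k+2}$. Take $\varpi_1=(D^*D+c)G\varpi$ and $\varpi_2=D^*G\varpi$. The
commutator $[\Delta_D,D]=D^*D^2-D^2D^*$ is of first order. Hence
$(\Delta_D+c)DG\varpi=D\varpi+[\Delta_D,D]G\varpi$ lies in $\cS^k$, so
$DG\varpi\in\cS^{k+2}$ and (\ref{eq:split}) follows.

The first component of $\Phi'$ is $T'=Dh+K\wedge e$, and $K\mapsto K\wedge e$ is
a pointwise isomorphism. Splitting $T_0=T_1+DT_2$, we solve $T'=T_0$ by
$h=T_2$ and $K\wedge e=T_1$. For the second component we use the modes
\begin{equation}\label{eq:modes}
h^a=D\xi^a+{\lambda^a}_be^b,\qquad K^{ab}=K_\xi^{ab}-D\lambda^{ab},\qquad
{(K_\xi)^a}_b\wedge e^b=-{R^a}_b\,\xi^b,
\end{equation}
with $\xi$ and the antisymmetric $\lambda$ in $\cS^{k+1}$. They lie in
$\cW\times\cW$ and have $T'=0$ and $\sigma'=\lambda_{ab}e^a\wedge e^b-d\xi$. By
(\ref{eq:split}) they produce any prescribed $\sigma'\in\cW$. Subtracting these
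two contributions reduces the problem to $T_0=\sigma_0=0$.

Now $H=2h$ is symmetric, $K$ is determined by it, and the remaining equations
are
\begin{equation}\label{eq:FP}
j(H)-Z=\omega,\qquad
\cP H-2\delta^*\beta H+M^2\left(H+\tfrac12\bar g\tr H\right)+2\delta^*Z=E .
\end{equation}
Since $\beta H=j(H)-\frac12d\tr H$, eliminating $Z$ leaves
\begin{equation}\label{eq:reduced}
(\cP+M^2)H+\delta^*d\tr H+\tfrac12M^2\bar g\tr H=E+2\delta^*\omega .
\end{equation}
If $E$ is orthogonal to $\psi$, define
\begin{subequations}\label{eq:solution}
\begin{align}
\Theta&=\frac{\tr E-2\delta\omega}{3M^2-2\Lambda}\in\cS^k,\\
H_1&=(\cP+M^2)^{-1}\left(E-\tfrac12M^2\Theta\,\bar g\right)\in\cS^{k+2},\\
\xi&=2(\Box+M^2)^{-1}\omega-d(\Delta-2\Lambda+M^2)^{-1}\Theta\in\cS^{k+1},
\end{align}
\end{subequations}
with $H_1$ orthogonal to $\psi$, and set $H=H_1+\delta^*\xi$. By
(\ref{eq:commute}),
\begin{equation}
(\cP+M^2)H=E-\tfrac12M^2\Theta\,\bar g+2\delta^*\omega-\delta^*d\Theta .
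\end{equation}
The trace of this equation is $(\Delta-2\Lambda+M^2)(\tr H-\Theta)=0$. Hence
$\tr H=\Theta$, and (\ref{eq:reduced}) holds.

This solution has the required regularity. The pair $(h,K)$ coming from $H_1$
lies in $\cS^{k+1}\times\cS^{k+1}$. The rough part of $\xi$ is exact, so
$d\xi\in\cS^{k+1}$, and $\delta^*\xi$ is a mode (\ref{eq:modes}) with
$\lambda_{ab}e^a\wedge e^b=d\xi$. Finally, applying $\beta$ to the second
equation of (\ref{eq:FP}) gives $(\Box+M^2)Z=\beta E-M^2\omega\in\cS^{k-1}$, so
that $Z=j(H)-\omega$ belongs to $\cS^{k+1}$. Every step is a bounded linear
operation. The only condition met was the orthogonality to $\psi$ of the last
datum, after the two subtractions. We have thus shown the following.

\medskip
\emph{Every solution of (\ref{eq:system}) near the base point satisfies
$T=\sigma=0$ and $\cE_g=\cE_f=0$. There are a closed hyperplane
$\mathcal Y_0\subset\mathcal Y$, complementary to $\hat\psi=(0,0,0,\psi)$, and a
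bounded operator $\mathsf P:\mathcal Y_0\to\mathcal X$ with
$\Phi'\mathsf P=1$. The kernel of $\Phi'$ contains the element $\Psi_0$ defined
by $h=\psi/2$, $T'=0$ and $Z=0$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hairy rotating black holes in bigravity\label{Sec:Hairy}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We look for the massive field in the form
\begin{equation}
\Psi=s_0\,(\Psi_0+\mathsf P\Upsilon),\qquad s_0\in\mathbb R,\quad
\Upsilon\in\mathcal Y_0 .
\end{equation}
Because $\Phi$ vanishes at $\Psi=0$, the quotient $\tilde\Phi=\Phi/s_0$ is
analytic, including at $s_0=0$. The pair $(\Phi_0,\tilde\Phi)$ vanishes at
$s_0=\Omega=0$, $r_+=r_*$, $p=\Upsilon=0$, $\nu=1$. Its derivative there with
respect to $(p,\Upsilon,\nu)$ is
\begin{equation}
(\dot p,\dot\Upsilon,\dot\nu)\longmapsto
\left(\tfrac12\cP\dot p,\ \ \dot\Upsilon+\dot\nu M^2\hat\psi
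+\mathsf L\dot p\right),
\end{equation}
where $\mathsf L$ is a bounded operator. By Secs.~\ref{Sec:Zero} and
\ref{Sec:First}, this triangular map is an isomorphism onto
$\hat\cL^k\times\mathcal Y$. The implicit function theorem gives locally unique
analytic functions $p$, $\Upsilon$ and $\nu$ of $(s_0,\Omega,r_+)$ which solve
(\ref{eq:system}). They therefore solve $\cE_g=\cE_f=0$. It remains to impose
$\nu=1$.

Before doing so we replace $s_0$ and $\Omega$ by geometric parameters. Let
$A_g$ and $A_f$ be the areas of the black hole bifurcation sphere in the two
metrics. They agree when $s_0=0$, and the normalization of $\psi$ gives
\begin{equation}
s\equiv\frac{A_f}{A_g}-1=s_0\,[1+o(1)] .
\end{equation}
Let $J$ be the Komar angular momentum of this sphere with respect to $g$,
normalized to be $m_0a$ for the Kerr metric. When $\Omega=0$, all our maps
commute with $\tau\to-\tau$. Uniqueness then gives $g_{\tau\phi}=0$, and so
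$J=0$. At the base point, the derivative of the physical metric with respect to
$\Omega$ is the slowly rotating Kerr-(A)dS perturbation
\begin{equation}
\partial_\Omega g=-2i\chi_0(r)\,r^2\sin^2\theta\,d\tau\,d\phi,\qquad
\chi_0=\frac{r_*^{-3}-r^{-3}}{r_*^{-3}-r_c^{-3}} .
\end{equation}
Indeed, this tensor solves the linearized Einstein equations. The corresponding
$\partial_\Omega p=-2i(\chi_0-\chi)r^2\sin^2\theta\,d\tau\,d\phi$ is transverse
and traceless and lies in $\cL^{k+2}$. It thus solves the linearization of
$\Phi_0=0$, whose solution is unique. It follows that
\begin{equation}
J=\frac{\Omega}{2\left(r_*^{-3}-r_c^{-3}\right)}\,[1+o(1)] .
\end{equation}
Hence $(s,J,r_+)$ are analytic coordinates on the family, and $s=J=0$
corresponds to $s_0=\Omega=0$.

We now evaluate $\nu$ on this line. There $p=0$ by uniqueness, since the seed is
an Einstein metric for every $r_+$. The equation $\tilde\Phi=0$ says that the
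nonzero field $\Psi_0+\mathsf P\Upsilon$ solves the linearized massive equations
on that seed, with squared mass $\nu M^2$. The linear version of
(\ref{eq:propagation}) gives $Z=0$ and $j(H)=0$. The trace of
(\ref{eq:reduced}) then gives $\tr H=0$, so that $(\cP+\nu M^2)H=0$. At
$r_+=r_*$ the eigenvalue $-M^2$ of $\cP$ is simple and isolated. For nearby
radii the only eigenvalue close to it is therefore $\mu(r_+)$, and
\begin{equation}
\nu(0,0,r_+)=-\frac{\mu(r_+)}{M^2}.
\end{equation}
By Sec.~\ref{Sec:Zero}, $\nu(0,0,r_+)-1$ has opposite signs at any two radii
$r_1<r_*<r_2$ close enough to $r_*$. These signs persist for small $(s,J)$. The
intermediate value theorem then provides a radius $r_+(s,J)\in(r_1,r_2)$ at
which $\nu=1$, and it can be chosen to tend to $r_*$ as $(s,J)\to0$.

For this radius the original equations (\ref{eq:field}) hold. Since
$h=\frac12s\,[\psi+o(1)]$ and $\psi$ is traceless, (\ref{eq:sources}) gives
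\begin{equation}\label{eq:hair}
\Ric[g]-\Lambda g=\tfrac12sM_g^2\,[\psi+o(1)],\qquad
\Ric[f]-\Lambda C^{-2}f=-\tfrac12sM_f^2\,[\psi+o(1)]
\end{equation}
as $(s,J)\to0$, where we have restored $C$. Both Ricci tensors have a nonzero
traceless part when $s\ne0$. Returning to Lorentzian signature as in
Sec.~\ref{Sec:Ansatz}, we arrive at the main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let the couplings of bigravity admit a
proportional vacuum (\ref{eq:vacuum}) with $M^2>\max(0,2\Lambda)$, and fix an
integer $n\ge2$. For every sufficiently small pair $(s,J)$, the field equations
(\ref{eq:field}) have a stationary, axisymmetric and circular solution $(g,f)$
of class $C^n$ with the following properties.}
\begin{enumerate}
\item[(i)] \emph{Both metrics are Lorentzian, and $\gamma$ is the real
principal square root. They are regular on the axis and up to a common
bifurcate Killing horizon of spherical topology, where they have the same
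surface gravity and angular velocity.}
\item[(ii)] \emph{For $\Lambda<0$ both metrics are asymptotically AdS, with the
standard conformal boundary, and for $\Lambda=0$ both are asymptotically flat.
In these cases $\gamma-C$ decays faster than $r^{-3}$. For $\Lambda>0$ the
exterior ends on a common regular cosmological horizon.}
\item[(iii)] \emph{The black hole horizon has angular momentum $J$ with respect
to $g$, and its two areas obey $A_f=C^2(1+s)A_g$.}
\item[(iv)] \emph{For $s\ne0$ neither metric is Einstein, and their Ricci
tensors are given by (\ref{eq:hair}).}
\end{enumerate}
\emph{As $(s,J)\to0$ the solution tends to the proportional
Schwarzschild-(A)dS black hole of radius $r_*$.}
\medskip

If $\mu'(r_*)\ne0$, the last step is again an application of the implicit
function theorem, and the family is real-analytic in $(s,J)$. This is always so
for $\Lambda=0$, where scaling makes $\mu$ a negative multiple of $r_+^{-2}$.

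%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion\label{Sec:Discussion}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Nonproportional rotating black holes exist in bigravity on an open set of
couplings, and they need not be made of Kerr-(A)dS metrics. In the Kerr-Schild
solutions of Refs.~\cite{BF,AHM}, the interaction reduces to two cosmological
constants at the price of the condition $P_0=0$, which makes the Fierz-Pauli
mass of the underlying vacuum vanish. Here that mass is positive, and the
interaction curves both geometries. The hair and the spin are independent, and
both are included to all orders. The parameters $s$ and $|J|$ are geometric
invariants, so different values of them give different black holes. For $J=0$
and $\Lambda=0$, the solutions leave the Schwarzschild family at the threshold
used in the numerical constructions of Refs.~\cite{BCP,GV}.

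The result has definite limits. It is an existence theorem and provides no
closed form. It applies to small $s$ and $J$, and we have not estimated how
small; the allowed range may depend on the differentiability class $n$. It
describes the exterior up to and including the horizons, but not the interior.
It does not cover de Sitter vacua with $M^2\le2\Lambda$, and it says nothing
about stability.

The argument of Sec.~\ref{Sec:First} uses the seed only through the Einstein
condition and the mapping properties of $\cP$, $\Box$ and $\Delta$. The natural
route to large spins is therefore to establish the analog of
Sec.~\ref{Sec:Zero} on a rapidly rotating Kerr-(A)dS background, where the
Euclidean section is no longer close to a real metric. We leave this problem
open.

\end{document}
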